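# A short well-posedness proof for a variational formulation of the acoustic wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Berggren and Hägg have shown that the first-order acoustic wave equation has a well-posed space–time variational formulation in which inhomogeneous initial and impedance boundary conditions are imposed weakly. Their proof rests on a density theorem of Rauch and on a trace theory for the boundary of the space–time cylinder. We give a proof that needs neither. It consists of an energy estimate for smooth functions and an elementary uniqueness lemma, which is applied once forward and once backward in time. The density of smooth functions in the solution space comes out as a by-product. The proof holds on every bounded Lipschitz domain and lowers the numerical factor in the stability bound from $8\mathrm e$ to $5$.

## 1 Introduction

For a symmetric first-order system with dissipative boundary conditions, a stability estimate for smooth functions takes one integration by parts. The real work is to extend the estimate to functions that merely belong to the graph space of the operator. In the theory of Friedrichs [4], Lax & Phillips [11], and Rauch [13], this is done by mollification along the boundary, which must then have some smoothness.

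Berggren & Hägg (BH) [1] cast several such systems as well-posed variational problems,

$$
\text{find } \xi\in V \text{ such that}\quad a(\hat\eta,\xi)=l(\hat\eta)\qquad\forall\hat\eta\in L, \tag{1.1}
$$

where $V$ is a subspace of the graph space and $L$ is a product of $L^2$ spaces. After two stationary examples, which we do not revisit, they reach their main result [1, Thm. 5.16]. It concerns the acoustic wave equation with an impedance condition whose reflection coefficient may vary measurably in space and time. Their proof constructs traces in duals of Lions–Magenes spaces, using a multiplier lemma for $H^{1/2}$ and a Lipschitz extension of the normal field. It then deduces the density of smooth functions in $V$ from two applications of a theorem of Rauch [13, Thm. 8]. Finally, it verifies the conditions of Nečas' theorem through estimates for $a$ and for an adjoint form.

We know of no other proof of this theorem, but there are several neighboring results. For homogeneous Dirichlet conditions, Gopalakrishnan & Sepúlveda [8] prove the corresponding density property on rectangular domains. Führer, González & Karkulik [5] obtain density and well-posedness on polygonal Lipschitz domains from the weak and ultraweak theories of the second-order equation. Kurula & Zwart [9] treat the wave equation on Lipschitz domains as a boundary control system. Bignardi & Moiola [2, § 2.2] solve the second-order problem with constant impedance by Galerkin approximation.

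The aim of this note is to derive the theorem of BH (theorem 4.4 below) from textbook facts about $H^1(\Omega)$ and $H(\operatorname{div};\Omega)$ alone. The main observation is that density, the trace bound, and surjectivity all follow from the energy estimate together with uniqueness for a single problem, the one with zero reflection coefficient. For that problem, integration in time places a solution in $H(\operatorname{div};\Omega)\times H^1(\Omega)$, where Green's formula is available.

The individual tools are classical. Uniqueness by integration in time is an argument found in Ladyzhenskaya [10, Thm. IV.3.1], and Naumann [12, § 4] applies it to the first-order Maxwell system. In those works, the initial and boundary conditions are imposed in one joint identity. In $V$ they are imposed separately, so we must also exclude a source on the edge $\partial\Omega\times\{0\}$. We do so with a cutoff of the kind used to show that sets of codimension two have zero capacity. Obtaining existence from uniqueness for the adjoint problem is standard in Friedrichs' theory. The energy estimate is a variant of the weighted estimate of BH, and a general reflection coefficient is reached by the method of continuity [6, Thm. 5.2].

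## 2 Traces on the spatial domain

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain with outward unit normal $n$. All spaces are real. We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the inner product and norm in $L^2(D)$, whatever the number of components, and $\langle\cdot,\cdot\rangle$ for the pairing of $H^{-1/2}(\partial\Omega)$ with $H^{1/2}(\partial\Omega)$.

We use the following standard facts [7, Ch. I, §§ 1–2], [3, Thm. 1.6.6]. The space $C^1(\bar\Omega)$ is dense in $H^1(\Omega)$. The trace $\gamma$ maps $H^1(\Omega)$ continuously onto $H^{1/2}(\partial\Omega)$, which is dense in $L^2(\partial\Omega)$, and

$$
\|\gamma v\|_{\partial\Omega}^2\le C\|v\|_\Omega\|v\|_{H^1(\Omega)}\qquad\forall v\in H^1(\Omega). \tag{2.1}
$$

The normal trace $\gamma_n:H(\operatorname{div};\Omega)\to H^{-1/2}(\partial\Omega)$ is bounded and satisfies

$$
\langle\gamma_n u,\gamma v\rangle=(u,\nabla v)_\Omega+(\nabla\cdot u,v)_\Omega\qquad\forall v\in H^1(\Omega). \tag{2.2}
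$$

Since $\partial\Omega$ is covered by finitely many Lipschitz graphs, the set of points within distance $s$ of $\partial\Omega$ has measure $O(s)$ as $s\to0$.

For $\psi=[\psi_1,\psi_2]$, with $\psi_1$ a vector field and $\psi_2$ a scalar field, let

$$
A\psi=[\nabla\psi_2,\ \nabla\cdot\psi_1],\qquad \gamma^\pm\psi=\tfrac1{\sqrt2}(\gamma\psi_2\pm\gamma_n\psi_1).
$$

The graph space of $A$ is $X=H(\operatorname{div};\Omega)\times H^1(\Omega)$, with $\|\psi\|_X^2=\|\psi\|_\Omega^2+\|A\psi\|_\Omega^2$. The maps $\gamma^\pm:X\to H^{-1/2}(\partial\Omega)$ are bounded, and formula (2.2) gives

$$
(Ay,\psi)_\Omega+(y,A\psi)_\Omega=\langle\gamma_ny_1,\gamma\psi_2\rangle+\langle\gamma_n\psi_1,\gamma y_2\rangle\qquad\forall y,\psi\in X. \tag{2.3}
$$

## 3 The acoustic wave equation

Let $c_0,\tau>0$, $Q=\Omega\times(0,\tau)$, $\Sigma=\partial\Omega\times(0,\tau)$, and $Q_0=\Omega\times\{0\}$, which we identify with $\Omega$. The unknown is $\xi=[\rho_0c_0u,\,p]$, where $u$ is the acoustic velocity, $p$ the acoustic pressure, and $\rho_0$ the static density. With $T=\partial_t+c_0A$, the initial–boundary-value problem reads

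$$
T\xi=f\ \text{ in }Q,\qquad \operatorname{tr}^-_\Sigma\xi-\alpha\operatorname{tr}^+_\Sigma\xi=\sqrt{2c_0}\,g\ \text{ on }\Sigma,\qquad \operatorname{tr}_{Q_0}\xi=\xi_s\ \text{ on }Q_0,
$$

where, for $\xi\in C^1(\bar Q)^{d+1}$,

$$
\operatorname{tr}^\pm_\Sigma\xi=\sqrt{c_0/2}\,(\xi_2\pm n\cdot\xi_1)|_\Sigma,\qquad \operatorname{tr}_{Q_0}\xi=\xi|_{Q_0}. \tag{3.1}
$$

The reflection coefficient $\alpha\in L^\infty(\Sigma)$ satisfies

$$
|\alpha|\le\alpha_M<1\quad\text{almost everywhere}. \tag{3.2}
$$

Solutions are sought in the graph space, the Hilbert space

$$
W=\{\xi\in L^2(Q)^{d+1}\mid T\xi\in L^2(Q)^{d+1}\},\qquad\|\xi\|_W^2=\|\xi\|_Q^2+\tau^2\|T\xi\|_Q^2 .
$$

We express the traces of its elements through time averages. For a function $\xi$ on $Q$ or $\Sigma$, let

$$
\xi[\theta]=\int_0^\tau\theta(t)\,\xi(\cdot,t)\,dt .
$$

If $\xi\in W$ and $\theta\in C_0^\infty(0,\tau)$, the definition of weak derivatives gives $c_0A\xi[\theta]=(T\xi)[\theta]+\xi[\theta']$. Thus $\xi\mapsto\xi[\theta]$ is bounded from $W$ into $X$.

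**Definition 3.1.** Let $\xi\in W$. For $h\in L^2(\Sigma)$, we write $\operatorname{tr}^\pm_\Sigma\xi=h$ if

$$
\sqrt{c_0}\,\gamma^\pm\xi[\theta]=h[\theta]\qquad\forall\theta\in C_0^\infty(0,\tau). \tag{3.3}
$$

For $\xi_s\in L^2(Q_0)^{d+1}$, we write $\operatorname{tr}_{Q_0}\xi=\xi_s$ if, as distributions in $\Omega$,

$$
c_0A\xi[\theta]=(T\xi)[\theta]+\xi[\theta']+\theta(0)\xi_s\qquad\forall\theta\in H^1(0,\tau)\text{ with }\theta(\tau)=0. \tag{3.4}
$$

These traces are unique when they exist, and they agree with (3.1) for $\xi\in C^1(\bar Q)^{d+1}$. They are also *closed*: identities (3.3) and (3.4) pass to the limit when a sequence converges in $W$ and the corresponding traces converge in $L^2$. Hence the solution space

$$
\begin{aligned}
V&=\{\xi\in W\mid \operatorname{tr}^-_\Sigma\xi\in L^2(\Sigma),\ \operatorname{tr}_{Q_0}\xi\in L^2(Q_0)^{d+1}\},\\
\|\xi\|_V^2&=\|\xi\|_W^2+\tau\|\operatorname{tr}^-_\Sigma\xi\|_\Sigma^2+\tau\|\operatorname{tr}_{Q_0}\xi\|_{Q_0}^2,
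\end{aligned} \tag{3.5}
$$

is a Hilbert space. Remark 4.5 verifies that it is exactly the space of BH. The test functions $\hat\eta=(\eta,\eta_\Sigma,\eta_s)$ belong to

$$
L=L^2(Q)^{d+1}\times L^2(\Sigma)\times L^2(Q_0)^{d+1},\qquad \|\hat\eta\|_L^2=\|\eta\|_Q^2+\tau\|\eta_\Sigma\|_\Sigma^2+\tau\|\eta_s\|_{Q_0}^2,
$$

and, for data $(f,g,\xi_s)\in L$, the forms in problem (1.1) are

$$
\begin{aligned}
a(\hat\eta,\xi)&=(\eta,T\xi)_Q+(\eta_\Sigma,\operatorname{tr}^-_\Sigma\xi-\alpha\operatorname{tr}^+_\Sigma\xi)_\Sigma+(\eta_s,\operatorname{tr}_{Q_0}\xi)_{Q_0},\\
l(\hat\eta)&=(\eta,f)_Q+\sqrt{2c_0}\,(\eta_\Sigma,g)_\Sigma+(\eta_s,\xi_s)_{Q_0}.
\end{aligned} \tag{3.6}
$$

That $\operatorname{tr}^+_\Sigma\xi$ exists in $L^2(\Sigma)$ for each $\xi\in V$ is part of what must be proved.

## 4 Well-posedness of the variational problem

The change of variables $(x,t)\mapsto(x/(c_0\tau),t/\tau)$, with $\eta_\Sigma$ replaced by $\eta_\Sigma/\sqrt{c_0}$, yields the same problem with $c_0=\tau=1$. It divides the squared norms of $V$ and $L$ by $\kappa=\tau(c_0\tau)^d$ and the form $a$ by $\kappa/\tau$. A bound $\|\xi\|_V\le C\|l\|$ for the scaled problem therefore means $\|\xi\|_V\le C\tau\|l\|$ for the original one.

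In the lemmas and proofs below, we thus take $c_0=\tau=1$. Then $a(\hat\eta,\xi)=(\hat\eta,B_\alpha\xi)_L$, where

$$
B_\alpha\xi=\bigl(T\xi,\ \operatorname{tr}^-_\Sigma\xi-\alpha\operatorname{tr}^+_\Sigma\xi,\ \operatorname{tr}_{Q_0}\xi\bigr).
$$

Operator $B_0$ does not involve $\operatorname{tr}^+_\Sigma$. It is defined on all of $V$, and $\|B_0\xi\|_L\le\|\xi\|_V$.

We begin with the energy estimate for smooth functions.

**Lemma 4.1.** *If $\alpha$ satisfies bound (3.2), then each $\xi\in C^1(\bar Q)^{d+1}$ satisfies*

$$
\max\bigl\{\|\xi\|_V,\ \|\operatorname{tr}^+_\Sigma\xi\|_\Sigma\bigr\}\le\frac5{1-\alpha_M}\|B_\alpha\xi\|_L. \tag{4.1}
$$

*Proof.* Write $\xi^\pm=\operatorname{tr}^\pm_\Sigma\xi$, $B_\alpha\xi=(f,h,\xi_s)$, $\delta=1-\alpha_M$, and $w=2-t$. Integrating $2w\,\xi\cdot T\xi$ by parts and using $2\xi_2\,n\cdot\xi_1=(\xi^+)^2-(\xi^-)^2$, we obtain

$$
\|\xi\|_Q^2+\|\xi(\cdot,1)\|_\Omega^2+\int_\Sigma w\bigl[(\xi^+)^2-(\xi^-)^2\bigr]=2\|\xi_s\|_\Omega^2+2(w\xi,f)_Q. \tag{4.2}
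$$

Since $\xi^-=h+\alpha\xi^+$ and $\delta+\alpha_M=1$, convexity of the square gives

$$
(\xi^-)^2\le\Bigl(\delta\,\frac{|h|}\delta+\alpha_M|\xi^+|\Bigr)^2\le\frac{h^2}\delta+\alpha_M(\xi^+)^2. \tag{4.3}
$$

Moreover, $1\le w\le2$, so $2(w\xi,f)_Q\le\frac12\|\xi\|_Q^2+8\|f\|_Q^2$. Inserting these bounds in identity (4.2), we find

$$
\tfrac12\|\xi\|_Q^2+\delta\|\xi^+\|_\Sigma^2\le8\|f\|_Q^2+\tfrac2\delta\|h\|_\Sigma^2+2\|\xi_s\|_\Omega^2 .
$$

As $\delta\le1$, it follows that $\|\xi\|_Q^2+\|\xi^+\|_\Sigma^2\le16\delta^{-2}\|B_\alpha\xi\|_L^2$. By inequality (4.3) once more,

$$
\|\xi\|_V^2\le\|\xi\|_Q^2+\|\xi^+\|_\Sigma^2+\delta^{-1}\|B_\alpha\xi\|_L^2\le17\delta^{-2}\|B_\alpha\xi\|_L^2. \qquad\square
$$

The next lemma takes the place of Rauch's theorem.

**Lemma 4.2.** *Let $\xi\in L^2(Q)^{d+1}$ satisfy*

(i) *$A\xi[\theta]=\xi[\theta']$ for each $\theta\in H^1(0,1)$ with $\theta(1)=0$,*

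(ii) *$\gamma^-\xi[\theta]=0$ for each $\theta\in C_0^\infty(0,1)$.*

*Then $\xi=0$. In particular, $B_0$ is injective on $V$.*

*Proof.* *Integration in time.* For $s\in[0,1]$, let

$$
z(s)=\int_0^s(s-t)\,\xi(\cdot,t)\,dt .
$$

Then $z\in C^1([0,1];L^2(\Omega)^{d+1})$, $z(0)=0$, and $z''=\xi$. Condition (i) with $\theta(t)=\max\{s-t,0\}$ reads $Az(s)=-z'(s)$, so $z\in C([0,1];X)$. For $\theta\in C_0^\infty(0,1)$, condition (ii) gives $(\gamma^-z)[\theta'']=\gamma^-\xi[\theta]=0$. Thus $\gamma^-z$ is affine in $s$, and since $z(0)=0$,

$$
\gamma^-z(s)=sb\qquad\text{for some }b\in H^{-1/2}(\partial\Omega). \tag{4.4}
$$

*The edge.* A nonzero $b$ would represent a boundary impulse at $t=0$, which we now exclude. As $s\to0$, we have $\|\xi\|_{\Omega\times(0,s)}\to0$, so the Cauchy–Schwarz inequality gives

$$
\|z(s)\|_\Omega=o(s^{3/2}),\qquad\|Az(s)\|_\Omega=\|z'(s)\|_\Omega=o(s^{1/2}).
$$

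Hence $\|\gamma z_2(s)\|_{\partial\Omega}=o(s)$ by inequality (2.1). For the normal trace, fix $v\in C^1(\bar\Omega)$ and let

$$
v_s=v\max\{0,\ 1-\operatorname{dist}(\cdot,\partial\Omega)/s\}.
$$

This Lipschitz function has the same trace as $v$ and vanishes outside a set of measure $O(s)$. Thus $\|v_s\|_\Omega=O(s^{1/2})$ and $\|\nabla v_s\|_\Omega=O(s^{-1/2})$, and formula (2.2) yields

$$
\langle\gamma_nz_1(s),\gamma v\rangle=(z_1(s),\nabla v_s)_\Omega+(\nabla\cdot z_1(s),v_s)_\Omega=o(s).
$$

By equation (4.4), $s\langle b,\gamma v\rangle=o(s)$ for each $v\in C^1(\bar\Omega)$, so $b=0$.

*Energy.* We now know that $\gamma_nz_1=\gamma z_2$ for each $s$. By formula (2.3),

$$
\frac12\frac d{ds}\|z\|_\Omega^2=-(Az,z)_\Omega=-\langle\gamma_nz_1,\gamma z_2\rangle=-\|\gamma z_2\|_{\partial\Omega}^2\le0 .
$$

Since $z(0)=0$, we conclude that $z=0$ and $\xi=z''=0$.

Finally, if $\xi\in V$ and $B_0\xi=0$, then conditions (i) and (ii) hold by definition 3.1. $\square$

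Applied backward in time, the same lemma shows that smooth functions produce a dense set of data.

**Lemma 4.3.** *The image of $C^1(\bar Q)^{d+1}$ under $B_0$ is dense in $L$.*

*Proof.* Let $\hat\eta=(\eta,\eta_\Sigma,\eta_s)\in L$ be orthogonal to the image. Testing with products $\theta(t)\psi(x)$, we obtain

$$
(\eta[\theta'],\psi)_\Omega+(\eta[\theta],A\psi)_\Omega+(\eta_\Sigma[\theta],\gamma^-\psi)_{\partial\Omega}+\theta(0)(\eta_s,\psi)_\Omega=0 \tag{4.5}
$$

for $\psi\in C^1(\bar\Omega)^{d+1}$ and $\theta\in C^1([0,1])$, and hence for all $\theta\in H^1(0,1)$.

Let $\theta(0)=0$, and write $y=\eta[\theta]$ and $q=\eta_\Sigma[\theta]/\sqrt2$. Compactly supported $\psi$ show that $Ay=\eta[\theta']$, so $y\in X$. By formula (2.3), equation (4.5) then becomes

$$
\langle\gamma_ny_1+q,\gamma\psi_2\rangle+\int_{\partial\Omega}(\gamma y_2-q)\,n\cdot\psi_1=0 .
$$

Since $\psi_1$ and $\psi_2$ are arbitrary and $|n|=1$, it follows that $\gamma_ny_1=-q$ and $\gamma y_2=q$. We have shown that

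$$
A\eta[\theta]=\eta[\theta'],\qquad\gamma^+\eta[\theta]=0\qquad\forall\theta\in H^1(0,1)\text{ with }\theta(0)=0 .
$$

Let $J\psi=[-\psi_1,\psi_2]$. Since $AJ=-JA$ and $\gamma^-J=\gamma^+$, the function $\xi(x,t)=J\eta(x,1-t)$ satisfies the conditions of lemma 4.2. Thus $\eta=0$. Consequently $q=\gamma y_2=0$ for each $\theta$ as above, so $\eta_\Sigma=0$. Equation (4.5) with $\theta=1$ then gives $\eta_s=0$. $\square$

The three lemmas combine into the main result, which we state in the original units.

**Theorem 4.4.** *Let $\Omega$ be a bounded Lipschitz domain, let $\alpha$ satisfy bound (3.2), and let $V$, $a$, and $l$ be as in definitions (3.5) and (3.6). Then $C^1(\bar Q)^{d+1}$ is dense in $V$, the trace $\operatorname{tr}^+_\Sigma$ is a bounded operator from $V$ into $L^2(\Sigma)$, and $a$ is continuous on $L\times V$. Variational problem (1.1) has a unique solution, and it satisfies*

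$$
\|\xi\|_V\le\frac{5\tau}{1-\alpha_M}\|l\|. \tag{4.6}
$$

*Proof.* We may take $c_0=\tau=1$.

*The case $\alpha=0$.* Let $\hat f\in L$. By lemma 4.3, there are $\phi_k\in C^1(\bar Q)^{d+1}$ with $B_0\phi_k\to\hat f$. By lemma 4.1 with $\alpha=\alpha_M=0$, the sequences $(\phi_k)$ and $(\operatorname{tr}^+_\Sigma\phi_k)$ are Cauchy in $V$ and $L^2(\Sigma)$, respectively. The limit $\xi\in V$ satisfies $B_0\xi=\hat f$, and $\operatorname{tr}^+_\Sigma\xi=\lim\operatorname{tr}^+_\Sigma\phi_k$ because the trace is closed. Together with lemma 4.2, this shows that $B_0:V\to L$ is bijective.

Since $B_0$ is injective, every $\xi\in V$ arises from this construction, by taking $\hat f=B_0\xi$. Thus $C^1(\bar Q)^{d+1}$ is dense in $V$, and estimate (4.1) extends to all $\xi\in V$, for every $\alpha$ satisfying (3.2). In particular,

$$
\|\operatorname{tr}^+_\Sigma\xi\|_\Sigma\le5\|B_0\xi\|_L\le5\|\xi\|_V ,
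$$

so $B_\alpha$ and $a$ are continuous.

*General $\alpha$.* Let $K=5/(1-\alpha_M)$. For $r,s\in[0,1]$, we have

$$
\|\xi\|_V\le K\|B_{r\alpha}\xi\|_L\quad\forall\xi\in V,\qquad\|B_{s\alpha}-B_{r\alpha}\|\le5|s-r| .
$$

If $B_{r\alpha}$ is bijective, a Neumann series therefore shows that $B_{s\alpha}$ is bijective whenever $|s-r|<1/(5K)$. Starting from $r=0$, finitely many such steps show that $B_\alpha$ is bijective, with $\|B_\alpha^{-1}\|\le K$.

Finally, write $l=(\cdot,\hat f)_L$, where $\|\hat f\|_L=\|l\|$. Problem (1.1) is the equation $B_\alpha\xi=\hat f$, which has a unique solution, and this solution satisfies bound (4.6). $\square$

*Remark* 4.5. Theorem 4.4 contains [1, Thm. 5.16], in which $\partial\Omega$ is $C^1$ with a Lipschitz normal field and the constant is $8\tau\mathrm e/(1-\alpha_M)$. The only point to check is that the two notions of trace agree on such domains. BH define their traces by extending the maps (3.1) continuously from the dense subspace $C^1(\bar Q)^{d+1}$ to $W$, with values in the duals of $H^{1/2}_{00}(\Sigma)$ and $H^{1/2}_{00}(Q_0)^{d+1}$.

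Pair identity (3.3) with $v\in C^1(\bar\Omega)$ and identity (3.4) with $\psi\in C_0^\infty(\Omega)^{d+1}$, inserting the traces of BH for $h$ and $\xi_s$. This is permitted because $\theta v\in H^{1/2}_{00}(\Sigma)$ and $\psi\in H^{1/2}_{00}(Q_0)^{d+1}$. The resulting identities hold for smooth $\xi$, and all their terms are continuous on $W$, so they hold on $W$. An $L^2$ trace in the sense of BH is therefore one in the sense of definition 3.1.

Conversely, by theorem 4.4, each $\xi\in V$ is a limit in $W$ of smooth functions whose three traces converge in $L^2$ to those of $\xi$. These limits are then also the traces of $\xi$ in the sense of BH. Hence the solution spaces, their norms, and the forms coincide.

## References

[1] M. Berggren and L. Hägg. Well-posed variational formulations of Friedrichs-type systems. *J. Differential Equations* 292 (2021), 90–131. arXiv:2004.12778.

[2] P. Bignardi and A. Moiola. A space–time continuous and coercive formulation for the wave equation. arXiv:2312.07268.

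[3] S. C. Brenner and L. R. Scott. *The Mathematical Theory of Finite Element Methods*, 3rd ed. Springer, 2008.

[4] K. O. Friedrichs. Symmetric positive linear differential equations. *Comm. Pure Appl. Math.* 11 (1958), 333–418.

[5] T. Führer, R. González, and M. Karkulik. Well-posedness of first-order acoustic wave equations and space-time finite element approximation. *IMA J. Numer. Anal.* (2025). arXiv:2311.10536.

[6] D. Gilbarg and N. S. Trudinger. *Elliptic Partial Differential Equations of Second Order*, 2nd ed. Springer, 1983.

[7] V. Girault and P.-A. Raviart. *Finite Element Methods for Navier–Stokes Equations*. Springer, 1986.

[8] J. Gopalakrishnan and P. Sepúlveda. A spacetime DPG method for the wave equation in multiple dimensions. arXiv:1709.08268.

[9] M. Kurula and H. Zwart. Linear wave systems on $n$-D spatial domains. arXiv:1405.1840.

[10] O. A. Ladyzhenskaya. *The Boundary Value Problems of Mathematical Physics*. Springer, 1985.

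[11] P. D. Lax and R. S. Phillips. Local boundary conditions for dissipative symmetric linear differential operators. *Comm. Pure Appl. Math.* 13 (1960), 427–455.

[12] J. Naumann. On some properties of weak solutions to the Maxwell equations. arXiv:2105.07063.

[13] J. Rauch. Symmetric positive systems with boundary characteristic of constant multiplicity. *Trans. Amer. Math. Soc.* 291 (1985), 167–187.
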